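\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf A short proof of exponential convergence to the Yaglom limit
for standard processes with no negative jumps}
\end{center}
\begin{center}
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
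Consider a standard process with no negative jumps that is killed at zero and has an
entrance boundary at infinity. Yamato proved that, under the strong Feller property, its
conditional law approaches the Yaglom limit at every exponential rate below a gap
determined by the zeros of an entire function. We give a short proof of this theorem.
The Green kernel increases with the starting point and is dominated by a finite measure,
and one averaging inequality turns this into norm continuity and compactness of the
semigroup. The proof needs no generator and no theory of positive semigroups. It also
shows that a transition density at a single time can replace the strong Feller property.
\end{abstract}

\section{Introduction}

A one-dimensional diffusion with an entrance boundary at infinity, in the sense of
\citet{Feller}, comes down from arbitrarily high levels in bounded mean time.
\citet{FLZ} studied the same phenomenon for processes with no negative jumps.
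For such processes \citet{Noba} constructed scale functions. With them \citet{NY} showed
that the process killed at zero has, in the entrance case, a unique quasi-stationary
distribution. If $\lambda_0$ is its decay parameter, then $-\lambda_0$ is a zero of an entire
function $q\mapsto Z^{(q)}(0)$ built from the scale function.

\citet[Theorem 5.2]{Yamato} determined the speed of convergence under the strong Feller
property. The other zeros lie in a half-plane $\Re q\le-\lambda_1$ with
$\lambda_1>\lambda_0$, and the law of the process conditioned to survive converges in total
variation at every rate $\delta<\lambda_1-\lambda_0$. The purpose of this paper is a simpler
proof of that theorem, with the same range of rates and the same uniformity. It is stated
below as Theorem \ref{thm:main}.

The original proof works with the Feller extension of the process to $(0,\infty]$. It continues
the resolvent meromorphically, identifies the spectrum of the generator through
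pseudo-resolvents, and computes the residue at $-\lambda_0$. It then carries the strong Feller
property to both ends of the interval and obtains compactness from the theorems of
Banach--Alaoglu and Dini. The gap and the rate are finally quoted from the theory of
positive semigroups \citep[Chapter B-IV]{Nagel}.

We work instead with bounded Borel functions on $(0,\infty)$ and with the Green kernel $G$.
Since the process visits every level on its way down, the measures $G(x,\cdot)$ increase
with $x$, and by the entrance condition they stay below one finite measure. Monotonicity
makes $G$ compact. Domination reduces norm continuity of the semigroup to continuity of
translations in $L^1$; this is inequality \eqref{eq:key}, the main point of the paper.
Compactness of the semigroup follows at once. Its eigenfunctions solve a Volterra equation,
and norm continuity excludes further eigenvalues on the line $\Re q=-\lambda_0$.

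From spectral theory we use only the spectral radius formula and Riesz's theorem on compact
operators. From \citet{NY} we take, as the original proof does, the potential formula and the
basic properties of the objects that appear in the statement. No result proved in
\citet{Yamato} is used. The strong Feller property serves only to produce a transition
density, so the proof also covers some processes that lack this property
(Remark \ref{rem:example}).

Let us describe the relation to earlier work. The plan of deducing the rate from compactness
is that of \citet{Yamato}, who follows \citet{KS} and \citet{SW}. The general criteria of
\citet{CV} give exponential convergence, but do not identify the best rate.
\citet{Villemonais} obtains quasi-compactness without the strong Feller property, from
domination by compact kernels or from locally uniformly integrable densities, and excludes
periodicity in continuous time. We assume no bound on the densities. Three classical ideas
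enter our proof. The time average behind \eqref{eq:key} is modelled on the proof that a
measurable semigroup is continuous \citep[Section 10.2]{HP}. The passage from norm continuity
and a compact resolvent to a compact semigroup is as in \citet[Section 2.3]{Pazy}. The use of
equality in the triangle inequality in Lemma \ref{lem:gap} comes from Perron--Frobenius
theory. All three steps are proved here.

\subsection*{Outline of the paper}

Section \ref{sec:pre} lists the assumptions and the quoted results. Section \ref{sec:green}
proves norm continuity and compactness, and Section \ref{sec:eigen} finds the eigenfunctions.
The theorem is stated and proved in Section \ref{sec:main}.

\section{Preliminary}\label{sec:pre}

Let $(X_t,\bP_x)$ be a standard process on $I=(0,\infty)$ with lifetime $\zeta$
\citep[see][]{BG}. Let $\tau_x$ and $\tau_x^-$ be the hitting times of $\{x\}$ and $(0,x]$,
and put $\tau_0:=\lim_{x\downarrow0}\tau_x^-$. We assume that $X$ has no negative jumps,
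that is, $\bP_z[\tau_x^-<\tau_y]=0$ for $0<x<y<z$. The following conditions are in force
throughout. They are the standing assumptions of \citet[Section 5]{Yamato}.
\begin{description}
\item[(A)] The function $(x,y)\mapsto\bE_x[\e^{-\tau_y}]$ is Borel, and there is a Radon
measure $m$ on $I$ whose null sets are exactly the sets of potential zero.
\item[(K)] $\zeta=\tau_0$, and $\bP_x[\tau_y<\infty]>0$ for all $x\in I$ and $y\in[0,\infty)$.
\item[(E)] $\lim_{b\to\infty}\lim_{x\to\infty}\bP_x[\tau_b^-\le t]=1$ for all $t>0$.
\end{description}

Let $\cB_b(I)$ be the Banach space of bounded complex Borel functions with the supremum norm
$\|\cdot\|_\infty$, and write $\|\cdot\|$ for the operator norm. We use the same symbol for a
kernel and its operator. The transition semigroup and the Green kernel are
\[
p_tf(x):=\bE_x[f(X_t),\,t<\tau_0],\qquad Gf(x):=\int_0^\infty p_tf(x)\,dt.
\]

\subsection{The scale function}

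Let $n_u$ be the excursion measure away from $u$, for the local times normalized as occupation
densities with respect to $m$. The scale function of \citet{Noba} is
\[
W(x,u):=\frac{1\{x\le u\}}{n_u[\tau_x^-<\infty]}\qquad(x\ge0,\ u\in I),
\]
where $\tau_0^-:=\tau_0$. It is finite, and by definition it is non-increasing in $x$. Set
\begin{equation}\label{eq:V}
V(x,du):=1\{u>x\}\,W(x,u)\,m(du)\quad(x\ge0),\qquad \gamma:=V(0,\cdot).
\end{equation}
Thus $V(x,\cdot)$ is non-increasing in $x$ and is bounded by $\gamma$. We need the potential
formula for killing at level zero.

\begin{Prop}[{\citealp[Theorem 2.10 and Remark 2.5]{NY}}]\label{prop:potential}
For $x\in I$ we have $G(x,\cdot)+V(x,\cdot)=\bP_x[\tau_0<\infty]\,\gamma$.
\end{Prop}

For $q\in\bC$, the $q$-scale function is given by the series
\begin{equation}\label{eq:Wq}
W^{(q)}=\sum_{n\ge0}q^nW_{n},\qquad W_0:=W,\quad
W_{n+1}(x,y):=\int_{(x,y)}W(x,u)W_n(u,y)\,m(du);
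\end{equation}
see \citet[Proposition 3.3 and Theorem 3.5]{NY}. When $\gamma$ is finite, put
\[
Z^{(q)}(x):=1+q\int_{(x,\infty)}W^{(q)}(x,u)\,m(du)\quad(x\ge0),\qquad
\cN:=\{q\in\bC\mid Z^{(q)}(0)=0\}.
\]

\subsection{The quasi-stationary distribution}

The decay parameter is
$\lambda_0:=\sup\{\lambda\ge0\mid\bE_x[\e^{\lambda\tau_0}]<\infty\text{ for all }x\in I\}$.

\begin{Thm}[{\citealp[Propositions 2.1, 5.1 and 5.19, Theorem 5.3, Corollary 5.11]{NY}}]
\label{thm:NY}
Suppose that $\gamma$ is finite and that $\bP_x[\tau_0<\infty]=1$ for all $x\in I$. Then
$0<\lambda_0<\infty$, $-\lambda_0\in\cN$, and the following hold.
\begin{enumerate}
\item The measure $\nu(du):=\lambda_0W^{(-\lambda_0)}(0,u)\,m(du)$ is a probability that charges
every non-empty open interval. It is quasi-stationary:
$\nu(p_tf)=\e^{-\lambda_0t}\nu(f)$ for $f\in\cB_b(I)$ and $t\ge0$.
\item The function $h:=Z^{(-\lambda_0)}$ satisfies $0<h\le1$ and $p_th=\e^{-\lambda_0t}h$ on $I$.
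Moreover $\nu(h)=\rho\lambda_0$, where $\rho:=\frac{d}{dq}Z^{(q)}(0)|_{q=-\lambda_0}$.
\end{enumerate}
\end{Thm}

\section{The Green kernel and norm continuity of the semigroup}\label{sec:green}

Our first lemma shows in particular that the hypotheses of Theorem \ref{thm:NY} hold.

\begin{Lem}\label{lem:green}
The norm $\|p_t\|$ decays exponentially, the measure $\gamma$ is finite, and
\begin{equation}\label{eq:green}
G(x,\cdot)=\gamma-V(x,\cdot)\le\gamma\qquad(x\in I).
\end{equation}
The operator $G$ is compact on $\cB_b(I)$.
\end{Lem}

\begin{proof}
Started at $x>b$, the process must visit $b$ before it is killed. By the strong Markov
property, $\bP_x[\tau_0\le t]$ is therefore non-increasing in $x$, and
\[
\bP_x[\tau_0\le1+t]\ge\bP_x[\tau_b^-\le1]\,\bP_b[\tau_0\le t].
\]
By (E), choose $b$ so that the first factor exceeds $1/2$ for all large $x$. By (K), choose
$t$ so that the second is positive. Then $\|p_{1+t}\|<1$, which gives the exponential decay.
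Hence $\tau_0$ is a.s.\ finite and $G1$ is bounded. Proposition \ref{prop:potential} gives
$\gamma((0,x))\le G1(x)$ for all $x$, so $\gamma$ is finite and \eqref{eq:green} holds.

By \eqref{eq:green}, $G(x,\cdot)-G(y,\cdot)$ is a positive measure when $x>y$. Thus
\[
|Gf(x)-Gf(y)|\le\|f\|_\infty\,|G1(x)-G1(y)|\qquad(x,y\in I).
\]
Split $I$ into finitely many Borel sets $J_i$ on each of which $G1$ varies by at most $\eps$,
and pick $x_i\in J_i$. Then $G$ is within $\eps$ of the finite rank operator
$f\mapsto\sum_iGf(x_i)1_{J_i}$. So $G$ is compact.
\end{proof}

We consider two regularity conditions. The first is the one assumed in \citet{Yamato}.
\begin{description}
\item[(SF)] $p_tf$ is continuous on $I$ for all $f\in\cB_b(I)$ and $t>0$.
\item[(AC)] There is $t_0>0$ such that $p_{t_0}(x,\cdot)\ll m$ for all $x\in I$.
\end{description}
Condition (SF) implies (AC), with any $t_0>0$. Indeed, if $m(N)=0$, then
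$\nu(p_{t_0}1_N)=\e^{-\lambda_0t_0}\nu(N)=0$. Since $p_{t_0}1_N$ is continuous and $\nu$ charges
every open interval, $p_{t_0}1_N$ vanishes identically.

\begin{Lem}\label{lem:key}
Assume (AC) and put $T:=t_0+2$. Then $t\mapsto p_t$ is continuous on $[T,\infty)$ in the
operator norm, and $p_T$ is compact on $\cB_b(I)$.
\end{Lem}

\begin{proof}
For $s\ge t_0$ the kernel $p_s=p_{s-t_0}p_{t_0}$ has a density $k_s(x,y)$ with respect to $m$.
We take it jointly measurable in $(s,x,y)$, as is possible for any absolutely continuous
kernel into $I$ \citep[V.58]{DM}. Fix $\eps\in(0,1)$ and set
\[
d_s(x):=\int_I|k_{s+\eps}(x,y)-k_s(x,y)|\,m(dy).
\]
Let $t\ge T$ and $\|f\|_\infty\le1$. For all $u\in(0,1)$ and $s\in(t_0,t_0+1)$,
\[
|(p_{t+\eps}-p_t)f|=|p_u\,(p_{s+\eps}-p_s)\,p_{t-s-u}f|\le p_ud_s.
\]
The left side depends on neither $u$ nor $s$. Integrate over both, and use
$\int_0^1p_u(x,\cdot)\,du\le G(x,\cdot)\le\gamma$. This gives
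\begin{equation}\label{eq:key}
\|p_{t+\eps}-p_t\|\le\int_{t_0}^{t_0+1}ds\int_I\gamma(dx)\int_I m(dy)\,
|k_{s+\eps}(x,y)-k_s(x,y)|.
\end{equation}
The integral of $k$ over $(t_0,t_0+2)\times I\times I$ against $ds\,\gamma(dx)\,m(dy)$ is at most
$2\gamma(I)<\infty$. Translation in $s$ is continuous in $L^1$, so the right side of
\eqref{eq:key} tends to $0$ with $\eps$. It does not depend on $t$, and norm continuity follows.

Consequently $p_T$ is the norm limit, as $\eps\downarrow0$, of
\[
\frac1\eps\int_T^{T+\eps}p_t\,dt=\frac1\eps\,G\,(p_T-p_{T+\eps}),
\]
and these operators are compact by Lemma \ref{lem:green}.
\end{proof}

\section{Eigenfunctions and the zeros of the scale function}\label{sec:eigen}

Since $V(x,du)\le1\{u>x\}\gamma(du)$, we have
\[
V^n1(x)\le\gamma^{\otimes n}(\{x<u_1<\dots<u_n\})\le\frac{\gamma((x,\infty))^n}{n!}.
\]
Hence $1-qV$ is invertible on $\cB_b(I)$ for every $q\in\bC$, and termwise integration of
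\eqref{eq:Wq} gives $Z^{(q)}=\sum_{n\ge0}q^nV^n1$ on $[0,\infty)$. In particular $Z^{(q)}$ is bounded, and
\begin{equation}\label{eq:Z}
(1-qV)Z^{(q)}=1,\qquad Z^{(q)}(0)=1+q\gamma(Z^{(q)}),\qquad\lim_{x\to\infty}Z^{(q)}(x)=1.
\end{equation}

\begin{Lem}\label{lem:eigen}
For $q\in\bC$ and $f\in\cB_b(I)\setminus\{0\}$, the following are equivalent.
\begin{enumerate}
\item $p_tf=\e^{qt}f$ for all $t\ge0$.
\item $f+qGf=0$.
\item $q\in\cN$ and $f$ is a multiple of $Z^{(q)}$.
\end{enumerate}
\end{Lem}

\begin{proof}
Under (i), the decay of $\|p_t\|$ forces $\Re q<0$, and integration in $t$ gives (ii). Under
(ii), $p_tf(x)=-q\int_t^\infty p_sf(x)\,ds$ for all $t\ge0$, and solving this equation gives (i).

By \eqref{eq:green}, (ii) says that $(1-qV)f$ equals the constant $-q\gamma(f)$. So it implies that
$f$ is a multiple of $Z^{(q)}$. By \eqref{eq:green} and \eqref{eq:Z},
\[
Z^{(q)}+qGZ^{(q)}=(1-qV)Z^{(q)}+q\gamma(Z^{(q)})=Z^{(q)}(0).
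\]
Thus a non-zero multiple of $Z^{(q)}$ satisfies (ii) exactly when $q\in\cN$.
\end{proof}

\begin{Lem}\label{lem:gap}
Assume (AC). If $q\in\cN\setminus\{-\lambda_0\}$, then $\Re q<-\lambda_0$.
\end{Lem}

\begin{proof}
Let $f:=Z^{(q)}$. Since $f(x)\to1$ as $x\to\infty$, we have $\nu(|f|)>0$. Integrating
\begin{equation}\label{eq:triangle}
\e^{t\Re q}|f|=|p_tf|\le p_t|f|
\end{equation}
against $\nu$ gives $\Re q\le-\lambda_0$.

Suppose that $q=-\lambda_0+i\theta$ with real $\theta\ne0$. Then, for each $t$,
\eqref{eq:triangle} is an equality $\nu$-a.e. Fix a point $x$ with $f(x)\neq0$ at which equality
holds for all rational $t>0$. For such $t$, equality means that $f$ takes its values in the ray
$L_t:=\{a\,\e^{i\theta t}f(x)\mid a\ge0\}$, almost everywhere for $p_t(x,\cdot)$. Fix a rational
$t>T$ and put $g:=f1_{\{f\in L_t\}}$. Then $p_tg(x)=p_tf(x)\ne0$. For rational $s\ne t$ close to
$t$ we have $L_s\cap L_t=\{0\}$, so $p_sg(x)=0$. This contradicts the continuity in
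Lemma \ref{lem:key}.
\end{proof}

\section{Exponential convergence to the Yaglom limit}\label{sec:main}

Define, with $\sup\emptyset=-\infty$,
\[
\lambda_1:=-\sup\{\Re q\mid q\in\cN\setminus\{-\lambda_0\}\},\qquad
\pi_{\lambda_0}f:=\frac{\nu(f)}{\rho\lambda_0}\,Z^{(-\lambda_0)}=\frac{\nu(f)}{\nu(h)}\,h.
\]
Under (SF) the following is \citet[Theorem 5.2]{Yamato}. There the process is taken to be Feller
on $(0,\infty]$, which is the setting of the last sentence.

\begin{Thm}\label{thm:main}
Assume (SF), or only (AC). Then $\lambda_1>\lambda_0$. For every
$\delta\in(0,\lambda_1-\lambda_0)$ there is $M_\delta<\infty$ such that, for all $t>0$, all
$f\in\cB_b(I)$ with $\|f\|_\infty\le1$ and all probability measures $\mu$ on $I$,
\begin{gather}
\|\e^{\lambda_0t}p_tf-\pi_{\lambda_0}f\|_\infty\le M_\delta\e^{-\delta t},\label{eq:main1}\\
\bigl|\bE_\mu[f(X_t)\mid\tau_0>t]-\nu(f)\bigr|\le
\frac{2M_\delta\e^{-\delta t}}{\mu(Z^{(-\lambda_0)})}.\label{eq:main2}
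\end{gather}
If $X$ is extended to a Feller process on $(0,\infty]$, both bounds hold with $I$ replaced by
$(0,\infty]$ and $Z^{(-\lambda_0)}(\infty):=1$.
\end{Thm}

The subspace $\cH:=\{f\in\cB_b(I)\mid\nu(f)=0\}$ is closed and is invariant under every $p_t$.
The theorem comes down to computing one spectral radius on it. We use two textbook facts
\citep[Theorems 4.25 and 10.13]{Rudin}. The spectral radius of a bounded operator $S$ equals
$\lim_n\|S^n\|^{1/n}$. If $S$ is compact, each non-zero point of its spectrum is an eigenvalue
with a finite-dimensional eigenspace.

\begin{Lem}\label{lem:radius}
Assume (AC). The spectral radius $r$ of $p_T|_{\cH}$ equals $\e^{-\lambda_1T}$, and
$\lambda_1>\lambda_0$.
\end{Lem}

\begin{proof}
Let $q\in\cN\setminus\{-\lambda_0\}$. By Lemma \ref{lem:eigen},
$\e^{qt}\nu(Z^{(q)})=\nu(p_tZ^{(q)})=\e^{-\lambda_0t}\nu(Z^{(q)})$ for all $t$. So $Z^{(q)}\in\cH$
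and $|\e^{qT}|\le r$. Hence $\e^{-\lambda_1T}\le r$, which settles the case $r=0$.

Let $r>0$. Since $p_T|_{\cH}$ is compact, it has an eigenvalue $z$ with $|z|=r$. The commuting
operators $p_t$ preserve its finite-dimensional eigenspace, so they have a common eigenvector
$f$ there, say $p_tf=c(t)f$. The function $c$ is multiplicative with $c(0)=1$, and
$c(t)=c(t+T)/z$ is continuous by Lemma \ref{lem:key}. Thus $c(t)=\e^{qt}$ for some $q\in\bC$. By
Lemma \ref{lem:eigen}, $q\in\cN$ and $f$ is a multiple of $Z^{(q)}$. As $h\notin\cH$, we have
$q\ne-\lambda_0$. Therefore $r=\e^{T\Re q}\le\e^{-\lambda_1T}$. So equality holds and
$\lambda_1=-\Re q$, which exceeds $\lambda_0$ by Lemma \ref{lem:gap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:radius}, $\lambda_1>\lambda_0$ and $r<\e^{-(\lambda_0+\delta)T}$. The spectral
radius formula gives $\|p_t|_{\cH}\|\le C\e^{-(\lambda_0+\delta)t}$ for $t=0,T,2T,\dots$. Since the
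$p_t$ are contractions, this holds for all $t\ge0$ with a larger $C$. Now
$f-\pi_{\lambda_0}f\in\cH$ and
\[
\e^{\lambda_0t}p_tf-\pi_{\lambda_0}f=\e^{\lambda_0t}p_t(f-\pi_{\lambda_0}f).
\]
This proves \eqref{eq:main1} with $M_\delta=C(1+1/\nu(h))$.

Next put $g:=f-\nu(f)$, so that $\pi_{\lambda_0}g=0$ and $\|g\|_\infty\le2$. Then
\[
\bE_\mu[f(X_t)\mid\tau_0>t]-\nu(f)=\frac{\mu(\e^{\lambda_0t}p_tg)}{\mu(\e^{\lambda_0t}p_t1)}.
\]
The numerator has modulus at most $2M_\delta\e^{-\delta t}$ by \eqref{eq:main1}. The denominator
is at least $\mu(\e^{\lambda_0t}p_th)=\mu(h)$. This proves \eqref{eq:main2}.

Finally, let $X$ be Feller on $(0,\infty]$. If $f$ is continuous on $(0,\infty]$ with $f(0+)=0$, then
$p_tf$ is continuous at $\infty$, so \eqref{eq:main1} extends to $x=\infty$. Such functions
determine the total variation norm of a finite signed measure on $(0,\infty]$, so the bound at
$\infty$ holds for all Borel $f$ with $\|f\|_\infty\le1$. In particular
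$\e^{\lambda_0s}p_sh\to h$ uniformly on $(0,\infty]$ as $s\to\infty$. Applying
$\e^{\lambda_0t}p_t$ shows that $\e^{\lambda_0t}p_th=h$ there. The proof of \eqref{eq:main2} now
applies unchanged.
\end{proof}

\begin{Rem}
The range of $\delta$ cannot be extended beyond $\lambda_1-\lambda_0$. If $\lambda_1<\infty$, the
eigenfunction $f$ found in Lemma \ref{lem:radius}, normalized by $\|f\|_\infty=1$, makes the left
side of \eqref{eq:main1} equal to $\e^{-(\lambda_1-\lambda_0)t}$.
\end{Rem}

\begin{Rem}
The identity $\sigma(A)=\cN$ for the generator $A$ of the Feller extension
\citep[Theorem 4.2]{Yamato} also follows, and without (AC). Let $C_\infty$ be the space of continuous
functions on $(0,\infty]$ with $f(0+)=0$. On this space $A^{-1}=-G$ is compact, so $\sigma(A)$
consists of the $q$ for which $f+qGf=0$ has a non-zero solution in $C_\infty$. Every bounded
solution lies in $C_\infty$, because $\|Gf\|_\infty\le\gamma(|f|)$ and $C_\infty$ is dense in
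$L^1(\gamma)$. Lemma \ref{lem:eigen} now gives the identity.
\end{Rem}

\begin{Rem}\label{rem:example}
Condition (AC) is strictly weaker than (SF). Let $X$ follow the flow $\dot x=-(1+x^2)$, jump
upwards at rate one by independent exponential amounts, and be killed at zero. The flow takes
time $\arctan x-\arctan b$ to go from $x$ to $b$, and (A), (K) and (E) hold with $m$ the Lebesgue
measure. For $t<\arctan x$ the measure $p_t(x,\cdot)$ has an atom, so (SF) fails. A path that is
alive at time $\pi/2$ has jumped at least once. Given the jump times and the earlier jumps, its
position is a smooth function of the last jump, with positive derivative. Hence (AC) holds with
$t_0=\pi/2$.
\end{Rem}

\end{document}
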